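\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hgt}{ht}
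\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}
\title{Counting Hecke paths for Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah defined double affine Kazhdan-Lusztig $R$-polynomials as sums over $I_\infty$-Hecke paths and proved that the sums are finite in untwisted affine ADE type. H\'ebert and Philippe extended this to spherical shapes in all Kac-Moody types.

We prove finiteness in every Kac-Moody type, on the whole Tits cone, and for every folding rule given by a pointed set of affine roots. The number of paths of shape $\lambda$ with dominant endpoint $\lambda-\sum n_i\alpha_i^\vee$ is at most $2(h+1)8^h\,h!/\prod n_i!$, where $h=\sum n_i$. This bound is optimal up to a factor exponential in $h$. For $I_\infty$ at Iwahori level we find the best possible bound: there are at most $F_{\ell(x)-\ell(y)}$ folded walks of shape $x$ and endpoint $y\neq x$, where $F_d$ is the $d$th Fibonacci number.
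\end{abstract}
\maketitle

\section{Introduction}

Let $\mathbf G$ be a split Kac-Moody group, and let $G=\mathbf G(\FF_q((\pi)))$. Intersections of double cosets in $G$ can be studied by retracting segments in the masure of $G$ onto the standard apartment along a subgroup. The resulting piecewise linear paths are called \emph{Hecke paths}. Their folds are governed by a set $\Psi$ of affine roots, namely the negatives of the roots of the subgroup. The unipotent group $U^-$ leads to the Satake transform, and the opposite Iwahori group $I_\infty$ leads to Kazhdan-Lusztig $R$-polynomials.

In each case one obtains a sum over the set $\cH^{\lambda,\nu}_\Psi$ of Hecke paths of shape $\lambda$ and endpoint $\nu$ (Definition \ref{def:path}). When the Weyl group is infinite, a path has infinitely many directions and walls at its disposal, so this set need not be finite a priori.

\subsection{Prior work}

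Gaussent and Rousseau \cite[Corollary 5.9]{GR} proved finiteness for $U^-$. Related finiteness theorems appear in \cite{Heb} and, for retractions centered at a local chamber, in \cite{BGR}.

Muthiah \cite[\S 5.4]{Mut} proved finiteness for $I_\infty$ in untwisted affine ADE type at positive level. His proof uses the finiteness of intervals in the double affine Bruhat order \cite{MO,Wel}. Bardy-Panse, H\'ebert, and Rousseau \cite{BHR} placed these paths in the setting of twin masures. H\'ebert and Philippe \cite{HP} then proved finiteness at Iwahori level in all Kac-Moody types, for shapes with finite stabilizer. They also deduce it from the finiteness of Bruhat intervals.

At the end of \cite[\S 4]{Mut}, Muthiah asks for one method covering $U^-$, $I_\infty$, and more general retractions. For reductive groups, folded galleries for many such retractions have been studied; see for example \cite{MST}.

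\subsection{The present work}

We give such a method, together with explicit bounds. The generalized Cartan matrix is arbitrary throughout, and no coweight is assumed to have finite stabilizer.

\subsubsection{Arbitrary folding rules}

Call a set $\Psi$ of affine roots \emph{pointed} if no nonempty sum of elements of $\Psi$, with repetitions allowed, is zero. The sets attached to $U^\pm$ and $I_\infty$ are pointed. So is the set of roots having a given sign on a point or local chamber of the apartment, whether or not it lies in the Tits cone. For $\theta=\sum n_i\alpha_i^\vee$ with $n_i\in\ZZ_{\ge0}$, put
\[
 M(\theta)=\frac{(\sum_i n_i)!}{\prod_i n_i!}.
\]

\begin{Theorem}\label{thm:main}
Let $\Psi$ be pointed, let $\lambda$ be a dominant coweight, and let $\nu$ be a coweight in the Tits cone with dominant conjugate $\nu_+$. The set $\cH^{\lambda,\nu}_\Psi$ is empty unless $\theta=\lambda-\nu_+$ is a sum of simple coroots. If $\theta$ is such a sum and has height $h$, then
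\[
 |\cH^{\lambda,\nu}_\Psi|\le 2(h+1)\,8^h\,M(\theta).
\]
\end{Theorem}

The bound depends only on the integers $n_i$, and not on $\lambda$, $\Psi$, or the Cartan matrix. For every $(n_i)$ there are examples with at least $M(\theta)$ paths, already for $I_\infty$ (\S\ref{sec:multinomial}). So the bound is optimal up to a factor exponential in $h$. We do not claim that the base $8$ is optimal. Finiteness fails if pointedness is weakened to $\Psi\cap-\Psi=\varnothing$ (\S\ref{sec:sl2hat}).

\subsubsection{Sharp bounds for $I_\infty$}

For $I_\infty$ we can say more. At Iwahori level we count folded alcove walks, defined in \S\ref{sec:walks}. Let $\ell$ be the length function of \cite{MO} on the semigroup $W_\cT=\cT\rtimes W$. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers, and put $F_d=0$ for $d\le0$.

\begin{Theorem}\label{thm:fib}\leavevmode
\begin{enumerate}
\item For distinct $x,y\in W_\cT$, there are at most $F_{\ell(x)-\ell(y)}$ $I_\infty$-walks of shape $x$ and endpoint $y$. In every type and for every $d\ge1$, equality holds for some pair with $\ell(x)-\ell(y)=d$.
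\item If $\lambda,\nu$ are dominant and $\lambda-\nu$ has height $h\ge1$, then
\[
 |\cH^{\lambda,\nu}_{I_\infty}|\le\sum_{w\in W}F_{2h-\ell(w)}.
\]
In every type and for every $h\geq 1$, some such pair has at least $F_{2h+1}$ paths.
\end{enumerate}
\end{Theorem}

Let $\varphi=(1+\sqrt5)/2$. In affine type $W$ has polynomial growth, so $\sum_w\varphi^{-\ell(w)}$ converges. Hence in each affine type, and in particular in the setting of \cite{Mut}, the largest value of $|\cH^{\lambda,\nu}_{I_\infty}|$ at height $h$ lies between two positive constant multiples of $\varphi^{2h}$.

\subsubsection{Our approach}

Theorem \ref{thm:fib} is proved in \S\ref{sec:fib} by reading a walk backwards and encoding it by a composition into odd parts. For Coxeter groups, the corresponding statistic is due to Deodhar \cite{Deo} and the Fibonacci bound to Brenti \cite{Bre}; see also \cite[\S4]{Kob}.

For general $\Psi$, the folds cannot be confined to a finite set of walls independent of $\Psi$. Instead we attach to each path a point over $\FF_2$ of a version of the scattering matrix model of an affine Grassmannian slice \cite[\S2(xi)]{BFN}. We show that the point determines the path. We then count the points one place of $\FF_2(\pi)$ at a time, following the idea of factorization for zastava spaces \cite{BFG}; see \cite{BV} for these spaces over $\ZZ$. This occupies \S\S\ref{sec:groups}--\ref{sec:main}. Both theorems concern the combinatorially defined paths, so the existence of a retraction is neither used nor proved.

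\section{Recollections about Hecke paths}

\subsection{Roots and Weyl groups}

Fix a generalized Cartan matrix with finite nonempty index set $I$. Fix a coweight lattice $Y$ with linearly independent simple coroots $\alpha_i^\vee$ and linearly independent simple roots $\alpha_i$. Let $\bbA=Y\otimes\RR$, and let $W$ be the Weyl group. Write $Q$ and $Q^\vee$ for the root and coroot lattices, $Q_+$ and $Q^\vee_+$ for their positive cones, and $\hgt$ for height. The set of real roots is $\Phi^v=\Phi^{v,+}\sqcup\Phi^{v,-}$.

The Tits cone is convex, and each of its points is negative on only finitely many positive roots. Its intersection with $Y$ is denoted $\cT$. Choose linear forms $\Lambda_i$ on $\bbA$ with $\pair{\Lambda_i}{\alpha_j^\vee}=\delta_{ij}$, and let $\rho=\sum\Lambda_i$. A \emph{dominant weight} will mean an element of $\sum\ZZ_{\ge0}\Lambda_i$. For $w\in W$ put $\Gamma(w)=\Phi^{v,+}\cap w\Phi^{v,-}$. This set has $\ell(w)$ elements, whose sum is $\rho-w\rho$.

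For a linear form $\mu$ and $n\in\ZZ$, the symbol $\mu+n\pi$ denotes the affine function
\[
 p\longmapsto\pair{\mu}{p}-n
\]
on $\bbA$. We call $\mu$ its \emph{linear part}. The set of affine roots is $\Phi=\{\beta+n\pi\mid\beta\in\Phi^v,\ n\in\ZZ\}$. The subset $\Phi^+$ consists of those with $n>0$, or with $n=0$ and $\beta>0$. The group $Y\rtimes W$ acts on $\bbA$ by $\pi^\mu w\cdot p=wp+\mu$, and hence on $\Phi$. For $a=\beta+n\pi$, the reflection in the wall $a=0$ is $s_a=\pi^{n\beta^\vee}s_\beta$.

\subsection{The folding condition}

\begin{Definition}\label{def:path}
Let $\Psi\subset\Phi$, and let $\lambda\in Y$ be dominant. A \emph{$\Psi$-Hecke path} of shape $\lambda$ and endpoint $\nu$ is a continuous map $\tau:[0,1]\to\bbA$ from $0$ to $\nu$, with finitely many linear pieces and velocities in $W\lambda$, satisfying the following condition. For each $t\in(0,1)$ there are vectors $\tau'_-(t)=\zeta_0,\dots,\zeta_s=\tau'_+(t)$, with $s\ge 0$, and roots $r_j=\beta_j+n_j\pi\in\Psi$ such that
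\begin{equation}\label{eq:chain}
 r_j(\tau(t))=0,\qquad\pair{\beta_j}{\zeta_{j-1}}>0,\qquad\zeta_j=s_{\beta_j}\zeta_{j-1}\qquad(1\le j\le s).
\end{equation}
The set of these paths is denoted $\cH^{\lambda,\nu}_\Psi$.
\end{Definition}

For $\Psi=\Phi^+$ this is the set $\cH^{\lambda,\nu}_{I_\infty}$ of \cite[\S5.3]{Mut}. For $\Psi=\{\beta+n\pi\mid\beta>0\}$ it is the set of $U^-$-Hecke paths of \cite[\S4.5]{Mut}.

Each piece of $\tau$ has the form $t\mapsto g(t\lambda)$ with $g\in Q^\vee\rtimes W$, so $\nu\in\lambda+Q^\vee$. Moreover $\nu$ lies in the convex hull of $W\lambda$. Therefore $\lambda-\nu_+\in Q^\vee_+$, which is the first assertion of Theorem \ref{thm:main}.

\subsection{A sawtooth identity}

Let $B(c)=c-\lfloor c\rfloor-\frac12$ for $c\notin\ZZ$, and let $B(c)=0$ for $c\in\ZZ$. This function is odd and $1$-periodic. Put
\[
 S(w,p)=\sum_{\beta\in\Gamma(w)}B(\pair{\beta}{p}).
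\]
We use the following lemma to count wall crossings. It plays the role of the dimension computations in \cite[\S5]{GR}.

\begin{Lemma}\label{lem:saw}
If $\gamma\in\Phi^v$ and $\pair{\gamma}{p}\in\ZZ$, then $S(s_\gamma w,p)=S(w,p)$.
\end{Lemma}

\begin{proof}
Since $B$ is odd, the difference is the sum of $B(\pair{\beta}{p})$ over the finite set $w\Phi^{v,+}\cap s_\gamma w\Phi^{v,-}$. The involution $\beta\mapsto-s_\gamma\beta$ preserves this set. It negates each summand, because $\pair{s_\gamma\beta}{p}\equiv\pair{\beta}{p}$ modulo $\ZZ$.
\end{proof}

\section{Counting $I_\infty$-Hecke paths}\label{sec:fib}

\subsection{Walks}\label{sec:walks}

The length function of \cite{MO} on $W_\cT$ is given by
\begin{equation}\label{eq:length}
 \ell(\pi^\nu v)=\pair{2\rho}{\nu_+}+|\Gamma(v)|-2\,|\{\beta\in\Gamma(v)\mid\pair{\beta}{\nu}<0\}|.
\end{equation}
We use nothing about it beyond this formula.

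As a substitute for a reduced word, we order walls along a generic segment, in the manner of \cite{LP}. Extend scalars to the ordered field $\RR(\eps)$, where $\eps$ is a positive infinitesimal. Let $x=\pi^\mu w\in W_\cT$, choose regular dominant vectors $\eta,\eta'\in\bbA$, and put
\[
 p_0=-\eps\eta,\qquad p_1=x(-\eps^2\eta'),\qquad\sigma(s)=(1-s)p_0+sp_1 .
\]
Then $a\in\Phi^+$ if and only if $a(p_0)<0$. Let $u\in W$ be the shortest element such that $u^{-1}\mu$ is dominant. A root $\beta$ is positive on $p_1-p_0$ if and only if $u^{-1}\beta>0$. In particular, each $a\in\Phi$ vanishes on $\sigma$ at a unique time
\begin{equation}\label{eq:time}
 s(a)=\frac{-a(p_0)}{a(p_1)-a(p_0)}.
\end{equation}
We choose $(\eta,\eta')$ outside countably many proper algebraic subsets, so that $s(a)=s(b)$ only when $a=\pm b$. Our bounds hold for every such choice. The set
\[
 \Inv(x)=\{a\in\Phi^+\mid x^{-1}a\notin\Phi^+\}=\{a\in\Phi^+\mid 0<s(a)<1\}
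\]
is totally ordered by $s$. We write $\prec$ for this order.

\begin{Definition}\label{def:walk}
An \emph{$I_\infty$-walk} of shape $x$ and endpoint $y$ is a finite sequence $a_1\prec\dots\prec a_k$ in $\Inv(x)$ such that the elements $g_j=s_{a_1}\cdots s_{a_j}$ satisfy $g_{j-1}a_j\in\Phi^+$ for all $j$, and $g_kx=y$.
\end{Definition}

For $1\le j\le k$, let $m_j$ be the number of $a\in\Inv(x)$ with $a_j\prec a\prec a_{j+1}$ and $g_ja\notin\Phi^+$. There is no upper constraint when $j=k$. We call such an $a$ a \emph{return}.

\subsection{The number of returns}

\begin{Proposition}\label{prop:returns}
For an $I_\infty$-walk of shape $x$ and endpoint $y\in W_\cT$, the numbers $m_j$ are finite, and
\[
 \sum_{j=1}^k(2m_j+1)=\ell(x)-\ell(y).
\]
\end{Proposition}

\begin{proof}
Write $y=\pi^\nu v$. Let $\tilde\sigma$ be the folded segment that equals $g_j\sigma$ after exactly $j$ of the times $s(a_1),\dots,s(a_k)$. It runs from $p_0$ to $p_2=y(-\eps^2\eta')$ and meets one wall at a time. Returns are the crossings of a wall towards the side containing $p_0$.

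Call a crossing of a wall $\pair{\beta}{\cdot}=n$, with $\beta>0$, a \emph{descent} if $\beta$ is decreasing. Let $u_j$ be the product of the linear part of $g_j$ with $u$. The positive roots that decrease along $g_j\sigma$ are those in $\Gamma(u_j)$. Hence the number $m^-$ of descents is finite.

The crossings of a given wall alternate in direction. So the wall carries as many descents as returns, except that it carries one extra descent when $\pair{\beta}{p_2}<n<\pair{\beta}{p_0}$. A positive root $\beta$ gives such walls only if $\pair{\beta}{\nu}<0$. It then gives $-\pair{\beta}{\nu}$ of them, or one fewer if $\beta\in\Gamma(v)$. Their total number is
\[
 D=\pair{\rho}{\nu_+-\nu}-|\{\beta\in\Gamma(v)\mid\pair{\beta}{\nu}<0\}|.
\]
Thus the $m_j$ are finite, and by \eqref{eq:length}
\begin{equation}\label{eq:D}
 m^-=D+\sum_j m_j,\qquad\ell(y)=\pair{2\rho}{\nu}+\ell(v)+2D.
\end{equation}

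On the piece $g_j\sigma$, define $\Theta(s)=\pair{\rho}{\tilde\sigma(s)}-S(u_j,\tilde\sigma(s))$. Here $B$ is applied to bounded elements of $\RR(\eps)$, for which its definition and Lemma \ref{lem:saw} are unchanged. Away from finitely many jumps, $\Theta$ has slope $\pair{u_j\rho}{\tilde\sigma'}=\pair{u\rho}{p_1-p_0}$. It drops by $1$ at each descent.

At the $j$th fold, the two formulas for $\Theta$ agree at the folding time itself, by Lemma \ref{lem:saw}. The positive root defining the wall lies in exactly one of $\Gamma(u_{j-1})$ and $\Gamma(u_j)$. In either case $\Theta$ drops by $\frac12$. Therefore
\begin{equation}\label{eq:Theta}
 2\Theta(1)+2m^-+k=2\Theta(0)+2\pair{u\rho}{p_1-p_0},
\end{equation}
and the right side does not depend on the walk.

Up to an infinitesimal, $B(\pair{\beta}{p_2})$ is $-\frac12$ for $\beta\in\Gamma(v)$ and $\frac12$ for the other positive roots. Hence, up to an infinitesimal,
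\[
 2S(u_k,p_2)=|\Gamma(u_k)\setminus\Gamma(v)|-|\Gamma(u_k)\cap\Gamma(v)|=\ell(v^{-1}u_k)-\ell(v).
\]
Since $g_k=yx^{-1}$, we have $v^{-1}u_k=w^{-1}u$, which depends only on $x$. Now \eqref{eq:D} and \eqref{eq:Theta} show that $\ell(y)+2\sum m_j+k$ is the same for all walks of shape $x$. For the empty walk it equals $\ell(x)$.
\end{proof}

\subsection{The Fibonacci bound}

\begin{proof}[Proof of Theorem \ref{thm:fib}(1)]
The sequence $(m_1,\dots,m_k)$ determines the walk. Indeed, we know $g_k=yx^{-1}$. Suppose we know $g_j$ and, if $j<k$, also $a_{j+1}$. Since $g_ja_j=-g_{j-1}a_j\notin\Phi^+$, the root $a_j$ is the $(m_j+1)$th largest element of
\[
 \{a\in\Inv(x)\mid a\prec a_{j+1},\ g_ja\notin\Phi^+\}.
\]
Then $g_{j-1}=g_js_{a_j}$ is known as well. By Proposition \ref{prop:returns}, the walks therefore inject into the compositions of $d=\ell(x)-\ell(y)$ into odd parts. The empty composition does not occur, as $x\ne y$. There are $F_d$ others.

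For sharpness, fix $i\in I$ and a dominant $\lambda$ with $L=\pair{\alpha_i}{\lambda}>d$. Let $x=\pi^\lambda$. Let $y=\pi^{\lambda-c\alpha_i^\vee}$ if $d=2c$, and $y=\pi^{\lambda-c\alpha_i^\vee}s_i$ if $d=2c-1$. Then $\ell(x)-\ell(y)=d$. We fold only at the $L$ roots $\alpha_i+n\pi$ in $\Inv(x)$. The reflections in the walls of direction $\alpha_i$ generate a group that contains $yx^{-1}$ and acts simply transitively on the strips $C_j=\{j-1<\alpha_i<j\}$. A walk must start in $C_0$ and end in $C_{L-d}$.

Read the $L$ roots backwards, starting with $g=yx^{-1}$. When the current strip is $C_j$, let $e$ be the number of unread roots minus $|j|$. Initially $e=d$. At a root $a$ with $ga\in\Phi^+$ we must cross towards $C_0$, and $e$ is unchanged. At any other root we may fold, which lowers $e$ by $1$, or cross, which lowers $e$ by $2$.

Given an odd composition of $d$, make the choices that it prescribes. Before the last choice we have $e>0$, so the roots do not run out. The last choice is a fold. After it we have $e=0$, and the remaining steps lead straight to $C_0$. So we finish with $g=1$ and obtain a walk. Hence all $F_d$ compositions occur.
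\end{proof}

\subsection{The spherical case}

\begin{proof}[Proof of Theorem \ref{thm:fib}(2)]
Take $x=\pi^\lambda$. Then $\Inv(x)$ consists of the roots $a=\beta+n\pi$ with $\beta>0$ and $0\le n<\pair{\beta}{\lambda}$, and $s(a)$ is infinitely close to $n/\pair{\beta}{\lambda}$. Setting $\eps=0$ in the folded segment of a walk gives an $I_\infty$-Hecke path. We claim that every $\tau\in\cH^{\lambda,\nu}_{I_\infty}$ arises in this way. The walk then has endpoint $\pi^\nu w$ for some $w\in W$, and $\ell(\pi^\lambda)-\ell(\pi^\nu w)=2h-\ell(w)$. So the claim and part (1) give the upper bound.

For $0\le t<1$, let $\Phi_t=\{a\in\Phi\mid a(t\lambda)=0\}$, and let $W_t$ be the group generated by its reflections. Taking linear parts identifies $W_t$ with a reflection subgroup of $W$. It is thus a Coxeter group, with positive roots $\Phi_t^+=\Phi_t\cap\Phi^+$. On $\Phi_t^+$, the function \eqref{eq:time} is a ratio of linear functions with positive denominator, so it defines a reflection order. The roots whose linear part vanishes on $\lambda$ have $s(a)>1$ and come last. All the others lie in $\Inv(x)$.

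Suppose that the walk has been constructed before a folding time $t>0$ of $\tau$, and that the product of its reflections so far is $g$. As $\tau(t)$ lies in the Tits cone, $ga\in\Phi^+$ for all but finitely many $a\in\Phi_t^+$. If there are exceptions, then one of them is a simple root of $\Phi_t^+$, and multiplying $g$ on the right by its reflection lowers their number. So there is $\bar g\in W_t$ such that, for $a\in\Phi_t$, we have $ga\in\Phi^+$ exactly when $\bar ga\in\Phi_t^+$ (compare \cite[\S5.2]{Mut}).

The chain \eqref{eq:chain} now gives $z\in W_t$ such that $\bar g\le\bar gz$ in the Bruhat order of $W_t$, and $\tau(t')=gz(t'\lambda)$ for $t'$ just after $t$. By Dyer's theorem \cite[\S4]{Dye}, every Bruhat interval has a maximal chain whose labels increase in any given reflection order. Choose such a chain
\[
 \bar g<\bar gs_{b_1}<\dots<\bar gs_{b_1}\cdots s_{b_l}=\bar gz .
\]
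Discard the final $b_j$ whose linear parts vanish on $\lambda$; their reflections fix $\RR\lambda$ pointwise. Append the remaining $b_j$ to the walk. At $t=0$ we do the same with $g=\bar g=1$ and any $z\in W$ such that $z\lambda=\tau'_+(0)$. This proves the claim.

For the lower bound, take $\pair{\alpha_i}{\lambda}>2h$ and $\nu=\lambda-h\alpha_i^\vee$. The proof of part (1) gives $F_{2h}+F_{2h-1}$ walks with endpoint $\pi^\nu$ or $\pi^\nu s_i$. They give distinct paths, because their possible folds occur at the distinct times $n/L\in[0,1)$.
\end{proof}

\section{Unipotent groups and Pl\"ucker relations}\label{sec:groups}

From now on all fields of coefficients have characteristic $2$. We make this choice only to keep the point counts small.

\subsection{Exponentials}

Let $\cU$ be the reduction modulo $2$ of Tits's integral form of the enveloping algebra of the derived Kac-Moody algebra. It is a $Q$-graded Hopf algebra generated by the divided powers $e_i^{(n)}$ and $f_i^{(n)}$, and $\cU=\cU^-\otimes\cU^0\otimes\cU^+$. Let $\fg\subset\cU$ be the corresponding form of the Lie algebra. The group $W$ acts on $\cU$. We write $x\mapsto x^\tp$ for the anti-automorphism that exchanges $e_i^{(n)}$ with $f_i^{(n)}$ and fixes $\cU^0$.

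We use the following facts from \cite[\S2]{Rou}; see also \cite[\S8.5]{Mar}. Fix a homogeneous basis of $\fg$ whose part of weight zero is $\{\alpha_i^\vee\}$. For each basis vector $X$ of weight $\gamma$ there are elements $X^{[n]}\in\cU_{n\gamma}$, with $X^{[0]}=1$ and $X^{[1]}=X$, such that
\[
 \exp(cX)=\sum_{n\ge0}c^nX^{[n]}
\]
is group-like. For $\gamma=0$ they are the binomial coefficients $\binom Xn$. For a root $\gamma$ they come from the enveloping algebra of the sum of the root spaces of weights $\gamma,2\gamma,\dots$. For real $\gamma$ they are the divided powers, and we write $e_\gamma(c)=\exp(cX)$. The ordered monomials in the $X^{[n]}$, for any order, give bases of $\cU^-$, $\cU^0$, and $\cU^+$. In particular, $\fg$ is the space of primitive elements of $\cU$.

If two group-like series agree below some degree, then their difference in that degree is primitive. It can therefore be removed by multiplying by exponentials. We refer to the repeated use of this remark as \emph{successive approximation}.

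For $w\in W$ and a field $E$, let $\hU^w(E)$ be the group of group-like elements of $\prod_{\gamma\in wQ_+}(w\cU^-)_{-\gamma}\otimes E$. In this group, the degree of a term of weight $-\gamma$ is $\hgt(w^{-1}\gamma)$. We write $\hU=\hU^1$.

\subsection{Pl\"ucker families}

For a dominant weight $\Lambda$, let
\[
 V(\Lambda)=\cU^-\Big/\sum_{i\in I}\ \sum_{n>\pair{\Lambda}{\alpha_i^\vee}}\cU^-f_i^{(n)}
\]
be the maximal integrable module of highest weight $\Lambda$. Its weights form a $W$-stable subset of $\Lambda-Q_+$. Let $v_{w\Lambda}$ be its nonzero vector of weight $w\Lambda$. The presentation gives the following facts, and their conjugates under $W$, for $\gamma\in Q_+$.
\begin{enumerate}
\item[(V1)] If $\pair{\Lambda}{\alpha_i^\vee}\ge\hgt\gamma$ for all $i$, then $\cU^-_{-\gamma}\to V(\Lambda)_{\Lambda-\gamma}$ is bijective.
\item[(V2)] Let $J\subset I$, and suppose that $\gamma$ is not supported on $J$. If $\Lambda=N\sum_{i\notin J}\Lambda_i$ with $N\ge\hgt\gamma$, then $X\mapsto Xv_\Lambda$ is injective on $\fg_{-\gamma}$.
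\end{enumerate}
For (V2), order the basis so that the roots supported on $J$ come last. The kernel of $\cU^-_{-\gamma}\to V(\Lambda)$ is then spanned by the monomials that involve one of these roots.

The groups $\hU^w(E)$ act on $\hV(\Lambda)_E=\prod_\mu V(\Lambda)_\mu\otimes E$. A \emph{Pl\"ucker family} over $E$ is a collection $f$ of nonzero vectors $f_\Lambda\in\hV(\Lambda)_E$ such that $f_{\Lambda+\Lambda'}$ maps to $f_\Lambda\otimes f_{\Lambda'}$ under the natural map
\begin{equation}\label{eq:cartan}
 V(\Lambda+\Lambda')\longrightarrow V(\Lambda)\otimes V(\Lambda').
\end{equation}
The family $v_w=(v_{w\Lambda})_\Lambda$ is an example, and the groups $\hU^w(E)$ act on Pl\"ucker families. The \emph{$w$-coordinate} of $f_\Lambda$ is the coefficient of $v_{w\Lambda}$.

\begin{Theorem}[Mathieu, Kato]\label{thm:kato}
The maps \eqref{eq:cartan} are injective. For every Pl\"ucker family $f$, some $w$-coordinate of $f_\rho$ is nonzero.
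\end{Theorem}

The first assertion is \cite[Corollaire 2]{Mat}; see \cite[\S1]{Kat}. The second follows from \cite[Theorem 1.23]{Kat}, which says that $\operatorname{Proj}\bigoplus_\Lambda V(\Lambda)^\vee$ is the thick flag manifold, the union of the $W$-translates of the big cell. Both results hold for any generalized Cartan matrix and in any characteristic.

\begin{Lemma}\label{lem:chart}
Let $f$ be a Pl\"ucker family, and let $c_\Lambda$ be the $w$-coordinate of $f_\Lambda$. If $c_\rho\ne0$, then all $c_\Lambda$ are nonzero, and there is a unique $y\in\hU^w(E)$ with $f_\Lambda=c_\Lambda\,yv_{w\Lambda}$ for all $\Lambda$. For each $\gamma$ and large $N$, an injective linear map defined over $\FF_2$ takes $y_{-\gamma}$ to the component of $(f_\rho/c_\rho)^{\otimes N}$ of weight $Nw\rho-\gamma$.
\end{Lemma}

\begin{proof}
We have $c_{\Lambda+\Lambda'}=c_\Lambda c_{\Lambda'}$, and $N\rho-\Lambda$ is dominant for large $N$. So all $c_\Lambda$ are nonzero. We may assume that $w=1$ and $c_\Lambda=1$. For large $\Lambda$, (V1) shows that the component of $f_\Lambda$ of weight $\Lambda-\gamma$ is $y_{-\gamma}v_\Lambda$ for a unique $y_{-\gamma}$. Projecting \eqref{eq:cartan} to $V(\Lambda)\otimes v_{\Lambda'}$ shows that the same $y_{-\gamma}$ works for every $\Lambda$. The Pl\"ucker relations for large $\Lambda$ and $\Lambda'$ say that $y$ is group-like. The last assertion follows from (V1) and the injectivity of \eqref{eq:cartan}.
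\end{proof}

\section{A local count}

Let $K=\FF_q((\varpi))$, where $q$ is a power of $2$. The valuation of a vector over $K$ means the least valuation of its coordinates in a basis defined over $\FF_2$. Fix $\eta\in\bbA$ such that the numbers $\pair{\alpha_i}{\eta}$ are positive and linearly independent over $\mathbb Q$. For $r\ge0$ and $f\in\hV(\Lambda)_K$, put
\[
 |f|_r=\sup_{\gamma\in Q_+}\bigl(-\val(f_{\Lambda-\gamma})-r\pair{\gamma}{\eta}\bigr).
\]
Call $y\in\hU^w(K)$ \emph{$r$-integral} if $\val(y_{-\gamma})\ge-r\pair{\gamma}{\eta}$ for all $\gamma$. Such elements form a group that preserves $|\cdot|_r$. Let $\hU_r\subset\hU(K)$ be the group of $r$-integral elements. It increases with $r$, and $\hU_0$ consists of the elements with coefficients in $\FF_q[[\varpi]]$. The last assertion of Lemma \ref{lem:chart} has the following consequence for the element $y$ of that lemma:
\begin{equation}\label{eq:integral}
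 \text{if $|f_\rho|_r$ is attained at the weight $w\rho$, then $y$ is $r$-integral.}
\end{equation}

We say that $u\in\hU(K)$ has \emph{type} $\theta\in Q^\vee_+$ if $|uv_\Lambda|_0=\pair{\Lambda}{\theta}$ for all $\Lambda$. The next proposition is a quantitative form of Gindikin-Karpelevich finiteness \cite{Heb} for the completed group. Its proof adapts the parameter count of \cite[\S6]{GR}.

\begin{Proposition}\label{prop:local}\leavevmode
\begin{enumerate}
\item If $|uv_\rho|_0<\infty$, then $u$ has a type $\theta$. Moreover, there is $w\in W$ such that the $w$-coordinate of $uv_\Lambda$ has valuation $-\pair{\Lambda}{\theta}$ for all $\Lambda$.
\item The elements of type $\theta$ lie in at most $(2q)^{\hgt\theta}M(\theta)$ cosets $\hU_0u$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{The Newton polygon.} Let $f_\Lambda=uv_\Lambda$ and $\psi(r)=|f_\rho|_r$. The highest weight gives $\psi\ge0$. For each of the finitely many positive values of $-\val$, only the weight with least $\pair{\gamma}{\eta}$ matters. So $\psi$ is the maximum of finitely many affine functions, and it vanishes for large $r$. Let $r_1>\dots>r_k>0$ be its break points, and put $r_0=\infty$ and $r_{k+1}=0$. On $(r_{j+1},r_j)$ the supremum is attained at a single weight, since the slope determines $\gamma$.

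By the injectivity of \eqref{eq:cartan}, $|f_\Lambda|_r$ is additive in $\Lambda$. It is nonnegative, so it is finite for all $\Lambda$. For $r>0$, take the leading coefficients of the components of $f_\Lambda$ at which $|f_\Lambda|_r$ is attained. They form a Pl\"ucker family over $\FF_q$. By Theorem \ref{thm:kato}, the weight attached to $(r_{j+1},r_j)$ is therefore $w_j\rho$ for some $w_j\in W$. We have $w_0=1$.

Fix $j\ge1$, and apply Lemma \ref{lem:chart} to $f$ and $w_{j-1}$. By \eqref{eq:integral}, the resulting $y$ is $r_j$-integral. The leading coefficients of its terms with $\val(y_{-\gamma})=-r_j\pair{\gamma}{\eta}$ form an element $\bar y\in\hU^{w_{j-1}}(\FF_q)$. The weights of $\bar yv_{w_{j-1}\rho}$ are those at which $\psi(r_j)$ is attained. They include $w_j\rho$, so $\bar y\neq1$.

The weights $-\gamma$ of $\bar y$ satisfy $r_j\pair{\gamma}{\eta}\in\ZZ$, so they are proportional to each other. The lowest nonconstant term of $\bar y$ is primitive, of weight $-\gamma_j$ for a root $\gamma_j$ with $w_{j-1}^{-1}\gamma_j>0$. Thus $w_{j-1}\rho-w_j\rho$ is a positive multiple of $\gamma_j$. Convexity of $\psi$ gives $\gamma_j>0$. Since $w_j^{-1}w_{j-1}\rho-\rho\in-Q_+$, we also have $w_j^{-1}\gamma_j<0$. Hence $\gamma_j$ is real.

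It follows that $\bar y=e_{-\gamma_j}(c)$ with $c\ne0$, that $n_j=r_j\pair{\gamma_j}{\eta}$ is a positive integer, and that $w_j=s_{\gamma_j}w_{j-1}>w_{j-1}$. Put
\[
 \theta_j=n_j\,w_{j-1}^{-1}\gamma_j^\vee\in Q^\vee_+\setminus\{0\},\qquad\theta=\theta_1+\dots+\theta_k.
\]
The form of $\bar y$ shows that the valuation of the $w_j$-coordinate of $f_\Lambda$ is that of the $w_{j-1}$-coordinate minus $\pair{\Lambda}{\theta_j}$. So the $w_k$-coordinate has valuation $-\pair{\Lambda}{\theta}$. By \eqref{eq:integral} with $r=0$ and $w=w_k$, we get $|f_\Lambda|_0=\pair{\Lambda}{\theta}$. This proves (1).

\emph{The cosets with a given polygon.} The sequence $(\theta_1,\dots,\theta_k)$ determines all $n_j$, $\gamma_j$, $w_j$, and $r_j$. Every such sequence arises by cutting into blocks a word in the simple coroots with sum $\theta$. So there are at most $2^{\hgt\theta}M(\theta)$ sequences. Fix one, and let $\cY$ be the set of $u$ that give rise to it. It remains to show that $\cY$ meets at most $q^{\hgt\theta}$ cosets of $\hU_0$.

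By \eqref{eq:integral}, $\cY\subset\hU_{r_1}$. For $1\le j\le k$ let
\[
 d_j=\sum_{\gamma\in\Gamma(w_j)}\bigl(\lfloor r_j\pair{\gamma}{\eta}\rfloor-\lfloor r_{j+1}\pair{\gamma}{\eta}\rfloor\bigr).
\]
We claim that $\cY\cap\hU_{r_j}u$ meets at most $q^{d_j}$ cosets of $\hU_{r_{j+1}}$. By successive approximation, each $z\in\hU_{r_j}$ factors as $z=z_1z_2z_3$ with
\[
 z_1\in\hU_{r_{j+1}},\qquad z_2\in\hU(K)\cap\hU^{w_j}(K),\qquad z_3=\prod_{\gamma\in\Gamma(w_j)}e_{-\gamma}\Bigl(\sum_n c_{\gamma,n}\varpi^{-n}\Bigr).
\]
Here the product has a fixed order, $c_{\gamma,n}\in\FF_q$, and $r_{j+1}\pair{\gamma}{\eta}<n\le r_j\pair{\gamma}{\eta}$. There are $q^{d_j}$ choices for $z_3$.

Suppose that $zu$ and $z'u$ lie in $\cY$, and that $z_3=z'_3$. Both $zuv_\rho$ and $z'uv_\rho$ have the following property: $|\cdot|_{r_{j+1}}$ is attained at $w_j\rho$, and at no weight that is larger on $\eta$. This property is preserved by $\hU_{r_{j+1}}$, so it holds for $z_2z_3uv_\rho$ and $z_2'z_3uv_\rho$. By Lemma \ref{lem:chart} and \eqref{eq:integral}, the corresponding Pl\"ucker families are, up to scalars, $yv_{w_j}$ and $y'v_{w_j}$ for $r_{j+1}$-integral elements $y,y'\in\hU^{w_j}(K)$. Uniqueness gives $z_2'z_2^{-1}=y'y^{-1}$. Hence $z_2'z_2^{-1}\in\hU_{r_{j+1}}$ and $z'u\in\hU_{r_{j+1}}zu$. This proves the claim.

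Finally we compute $\sum d_j$. We have $\lfloor c\rfloor=c-B(c)-\frac12$, with an extra $\frac12$ when $c\in\ZZ$. The linear terms contribute
\[
 \sum_j(r_j-r_{j+1})\pair{\rho-w_j\rho}{\eta}=\psi(0)=\hgt\theta.
\]
The terms $B(c)$ telescope to zero by Lemma \ref{lem:saw}. The only positive real root that is integral on $r_j\eta$ is $\gamma_j$, and it lies in $\Gamma(w_j)\setminus\Gamma(w_{j-1})$. Every root is integral at $0$. So
\[
 \sum_jd_j=\hgt\theta+\tfrac12\bigl(k-\ell(w_k)\bigr).
\]
This is at most $\hgt\theta$, because $w_0<\dots<w_k$.
\end{proof}

\section{Finiteness for pointed sets of roots}\label{sec:main}

We now prove Theorem \ref{thm:main}. After applying an element of $W$ to $\Psi$ and to the paths, we may assume that $\nu$ is dominant. It suffices to bound the size of an arbitrary finite subset $\cF\subset\cH^{\lambda,\nu}_\Psi$.

Choose a chain \eqref{eq:chain} at each fold of each path in $\cF$. Only finitely many roots of $\Psi$ occur in these chains. As $\Psi$ is pointed, their convex hull does not contain $0$. So there is a homomorphism
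\[
 \xi:Q\oplus\ZZ\pi\longrightarrow\RR
\]
that is positive on all of them. After a small perturbation, $\xi$ is injective.

\subsection{A completed loop group}

Give $\cU_\gamma\pi^n$ the weight $\gamma+n\pi$, and grade $V(\Lambda)[\pi^{\pm1}]$ in the same way. Recall that we view these weights as affine functions on $\bbA$. Complete $\cU[\pi^{\pm1}]$ by allowing sums that, for every $C$, involve only finitely many weights $a$ with $\xi(a)>-C$. The completion acts on the analogous completion of $V(\Lambda)[\pi^{\pm1}]$.

Let $\cN$ be the group of group-like elements of the form $1+\sum_{\xi(a)<0}n_a$. For $p\in\bbA$, let $\cN_p$ be the subgroup of elements whose weights satisfy $a(p)\le0$.

\begin{Lemma}\label{lem:factor}
Suppose that the weights of $n\in\cN$ lie in a monoid $\Sigma$, and let $\Sigma\setminus\{0\}=\Sigma_1\sqcup\dots\sqcup\Sigma_s$. Then $n=n^{(1)}\cdots n^{(s)}$, where $n^{(i)}\in\cN$ is a convergent product of exponentials $\exp(X\pi^j)$ with $X\pi^j$ of weight in $\Sigma_i$.
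\end{Lemma}

\begin{proof}
The monoid generated by the weights of $n$ has only finitely many elements with $\xi>-C$, for every $C$. Apply successive approximation along this monoid, in decreasing order of $\xi$. Insert each new exponential into the factor prescribed by its weight.
\end{proof}

\subsection{Lifting a path}

\begin{Lemma}\label{lem:lift}
Suppose we are given a chain \eqref{eq:chain} at a point $p$, with $\zeta_0=w\lambda$ and $\xi(r_j)>0$ for all $j$. Let $w'=s_{\beta_s}\cdots s_{\beta_1}w$. There is $n\in\cN$, all of whose weights vanish at $p$, such that $nv_{w\Lambda}$ has nonzero $w'$-coordinate for every $\Lambda$.
\end{Lemma}

\begin{proof}
A weight that vanishes at $p$ is determined by its linear part, which ranges over $Q_p=\{\gamma\in Q\mid\pair{\gamma}{p}\in\ZZ\}$. So we may set $\pi=1$ and regard $\xi$ as a function on $Q_p$. We construct $n$ as a finite product of exponentials with weights in $Q_p$ and $\xi<0$. By Lemma \ref{lem:chart}, it is enough to check the conclusion for $\Lambda=\rho$.

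We use induction on $s$, taking $n=1$ when $s=0$. Put $\beta=\beta_s$ and $z=s_\beta w'$. We have $z^{-1}\beta>0$, since $\pair{\beta}{z\lambda}>0$. By induction we have an element $n$ such that $nv_w$ has nonzero $z$-coordinate. Lemma \ref{lem:chart} gives $nv_w=yv_z$, where $y\in\hU^z(\FF_2)$ has weights in $Q_p$.

Consider a term of $y$ of least degree among those with $\xi<0$. It is primitive, because its weight is not a sum of two weights of $y$ of smaller degree. We can remove it by multiplying $n$ on the left by exponentials of that weight. This changes no other term of the same or smaller degree. After finitely many steps, $y$ has no terms with $\xi<0$ up to any prescribed degree.

Since $\xi(-\beta)<0$, we may thus assume that $nv_{w\rho}$ has no component of weight $z\rho-i\beta$ for $1\le i\le\pair{z\rho}{\beta^\vee}$. Then $v_{z\rho}$ is its only component in the $\beta$-string through $z\rho$. Hence $e_{-\beta}(1)\,nv_{w\rho}$ has $w'$-coordinate $1$.
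\end{proof}

Choose $0=t_0<\dots<t_{l+1}=1$ so that every path in $\cF$ is linear on each $[t_j,t_{j+1}]$. For $\tau\in\cF$, choose $w_0\in W$ with $\tau'_+(0)=w_0\lambda$, and apply Lemma \ref{lem:lift} at $\tau(t_1),\dots,\tau(t_l)$ in turn. We obtain $w_j\in W$ and $n_j\in\cN$ with the following properties. The velocity of $\tau$ on $[t_j,t_{j+1}]$ is $w_j\lambda$, the weights of $n_j$ vanish at $\tau(t_j)$, and $n_jv_{w_{j-1}\Lambda}$ has nonzero $w_j$-coordinate. Put
\[
 T_j=n_j\cdots n_1,\qquad T(\tau)=T_l.
\]

Let $J=\{i\in I\mid\pair{\alpha_i}{\lambda}=0\}$. Call $\Lambda$ \emph{adapted} if it is a positive multiple of $\sum_{i\notin J}\Lambda_i$. By the \emph{contragredient} of $V(\Lambda)$ we mean its graded dual, with $\cU$ acting through $\tp$. It has the same weights as $V(\Lambda)$.

\begin{Lemma}\label{lem:entries}\leavevmode
\begin{enumerate}
\item Let $V$ be $V(\Lambda)$ or its contragredient. If $T_j$, acting on $V[\pi^{\pm1}]$, has a nonzero matrix entry from weight $a$ to weight $b$, then
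\[
 b(\tau(t))-a(0)\le t\pair{\Lambda}{\lambda}\qquad\text{for }t\in[t_j,t_{j+1}].
\]
\item If $\Lambda$ is adapted, then $T_jv_{w_0\Lambda}$ has exactly one weight $b$ with $b(\tau(t_{j+1}))=t_{j+1}\pair{\Lambda}{\lambda}$. The linear part of $b$ is $w_j\Lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The entry is a sum over sequences of weights $a=a_0,\dots,a_j=b$ with $a_i(\tau(t_i))=a_{i-1}(\tau(t_i))$. Let $\mu_i$ be the linear part of $a_i$. Then
\[
 b(\tau(t))-a(0)=\sum_{i<j}(t_{i+1}-t_i)\pair{\mu_i}{w_i\lambda}+(t-t_j)\pair{\mu_j}{w_j\lambda}.
\]
Each pairing is at most $\pair{\Lambda}{\lambda}$, which gives (1). Equality holds only if $\Lambda-w_i^{-1}\mu_i$ is supported on $J$. For adapted $\Lambda$ this forces $\mu_i=w_i\Lambda$. So exactly one sequence starting at $w_0\Lambda$ attains equality at $t=t_{j+1}$. Its contribution is nonzero by the choice of the $n_i$.
\end{proof}

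\subsection{The double coset determines the path}

\begin{Proposition}\label{prop:rigid}
Let $\tau,\tilde\tau\in\cF$. If $T(\tilde\tau)\in\cN_\nu\,T(\tau)\,\cN_0$, then $\tilde\tau=\tau$.
\end{Proposition}

\begin{proof}
We mark the data of $\tilde\tau$ with tildes. We prove the following statement by descending induction on $j$:
\begin{equation}\label{eq:induction}
 \tilde\tau(t_{j+1})=\tau(t_{j+1}),\quad\text{and}\quad\tilde T_j=mT_jm_0\ \text{ for some }m\in\cN_{\tau(t_{j+1})},\ m_0\in\cN_0.
\end{equation}
For $j=l$ this is the hypothesis. Assume it for some $j\ge 1$. Put $p=\tau(t_{j+1})$ and $p'=\tau(t_j)$. For adapted $\Lambda$, let $f=T_jv_{w_0\Lambda}$, and let $b$ be the weight given by Lemma \ref{lem:entries}(2). We have
\begin{equation}\label{eq:mf}
 mf=\tilde T_j\,m_0^{-1}v_{w_0\Lambda},
\end{equation}
and every weight $a$ of $m_0^{-1}v_{w_0\Lambda}$ satisfies $a(0)\le0$.

\emph{Step 1: the paths agree on $[t_j,t_{j+1}]$.} The weight $b$ is the unique weight of $f$ that is largest at $p$. Since $m\in\cN_p$, it is also a weight of $mf$. By \eqref{eq:mf}, $\tilde T_j$ has a nonzero entry from some $a$ with $a(0)\le0$ to $b$. This entry attains equality in Lemma \ref{lem:entries}(1) at $t=t_{j+1}$. By the proof of that lemma, the linear part of $b$ is $\tilde w_j\Lambda$. Hence $\tilde w_j\Lambda=w_j\Lambda$. Since $\Lambda$ and $\lambda$ have the same stabilizer, $\tilde w_j\lambda=w_j\lambda$. In particular $\tilde\tau(t_j)=p'$.

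\emph{Step 2: $m\in\cN_{p'}$.} We have $b(p')=t_j\pair{\Lambda}{\lambda}$. By Lemma \ref{lem:entries}(1) and \eqref{eq:mf}, every weight $a$ of $f$ or of $mf$ satisfies
\begin{equation}\label{eq:below}
 a(p')\le b(p').
\end{equation}
Use Lemma \ref{lem:factor} to write $m=m'm''$, where $m'\in\cN_{p'}$ and $m''$ is a product of exponentials whose weights satisfy $c(p)\le0<c(p')$. Then \eqref{eq:below} also holds for the weights of $m''f$.

The linear parts of the weights of these exponentials are roots that are negative on $p-p'$, hence on $w_j\lambda$. So every nonzero weight of $m''$ has linear part $-w_j\gamma$, where $\gamma\in Q_+$ is not supported on $J$. Suppose that $m''\ne1$. Choose such a $\gamma$ of least height. Among the weights of $m''$ with linear part $-w_j\gamma$, choose $c$ with $c(p')$ largest. This is possible because these weights differ by integers and satisfy $c(p)\le0$.

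The term $m''_c$ is primitive, by the minimality of $\gamma$. Since $m''$ does not depend on $\Lambda$, we may take $\Lambda$ so large that $m''_cf_b\ne0$, by (V2). Now consider the component
\[
 \sum_{c'}m''_{c'}\,f_{b+c-c'}
\]
of $m''f$ of weight $b+c$. The term $c'=0$ vanishes by \eqref{eq:below}. Suppose that $c'\ne0$ contributes, and has linear part $-w_j\gamma'$. Then $\Lambda-\gamma+\gamma'$ is a weight of $V(\Lambda)$, so $\gamma-\gamma'\in Q_+$. Minimality gives $\gamma'=\gamma$. Also $c'(p')\ge c(p')$ by \eqref{eq:below}, so $c'=c$. The component is therefore $m''_cf_b\ne0$. As $(b+c)(p')>b(p')$, this contradicts \eqref{eq:below}. So $m''=1$.

Finally, $\tilde T_{j-1}=(\tilde n_j^{-1}mn_j)\,T_{j-1}\,m_0$, and $\tilde n_j^{-1}mn_j\in\cN_{p'}$. This is \eqref{eq:induction} for $j-1$. Thus the two paths agree at every $t_j$, and they are equal.
\end{proof}

\subsection{Normal forms}

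Apply Lemma \ref{lem:factor} to $T(\tau)$ as follows. The first factor receives the weights with $a(\nu)\le0$. The last factor receives the remaining weights with $a(0)\le0$. The other exponentials are sorted by whether their linear part is negative, zero, or positive. We obtain
\[
 T(\tau)=m\,u_-\,\kappa\,u_+\,m_0,\qquad m\in\cN_\nu,\quad m_0\in\cN_0,
\]
where the nonzero weights of $u_-$, $\kappa$, and $u_+$ are positive at both $0$ and $\nu$.

The element $\kappa$ equals $\prod_i\kappa_i^{\alpha_i^\vee}$ with $\kappa_i\in1+\pi^{-1}\FF_2[[\pi^{-1}]]$. Put
\[
 u=\pi^{-\nu}u_-\pi^\nu,\qquad u'=u_+^\tp,
\]
where the conjugation multiplies $\cU_\gamma$ by $\pi^{-\pair{\gamma}{\nu}}$. Both $u$ and $u'$ lie in $\hU(\FF_2((\pi^{-1})))$, and their nonconstant terms have coefficients in $\pi^{-1}\FF_2[[\pi^{-1}]]$. By Proposition \ref{prop:rigid}, the triple $(\kappa,u,u')$ determines $\tau\in\cF$.

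Let $D_\Lambda$ act on $V(\Lambda)_\mu$ by $\pi^{\pair{\Lambda}{\lambda}-\pair{\mu}{\nu}}$. The exponent is an integer, since $\lambda-\nu\in Q^\vee$. The inequality of Lemma \ref{lem:entries}(1) at $t=1$ is preserved by left multiplication by $\cN_\nu$ and right multiplication by $\cN_0$. So it holds for $u_-\kappa u_+$. It says that $D_\Lambda u_-\kappa u_+$ involves no negative powers of $\pi$. We apply this both to $V(\Lambda)$ and to its contragredient, and conclude that
\begin{equation}\label{eq:poly}
 u\,D_\Lambda\kappa\,(u')^\tp\quad\text{and}\quad u'\,D_\Lambda\kappa\,u^\tp\quad\text{have matrix entries in $\FF_2[\pi]$ on every $V(\Lambda)$.}
\end{equation}
These conditions no longer involve $\xi$, $\cF$, or $\Psi$.

\subsection{Counting the normal forms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We count the triples $(\kappa,u,u')$ as above that satisfy \eqref{eq:poly}. The eigenvalue $A_\Lambda$ of $D_\Lambda\kappa$ on $v_\Lambda$ is one of the entries in \eqref{eq:poly}. It is therefore a monic polynomial of degree $\pair{\Lambda}{\theta}$. The vectors $A_\Lambda uv_\Lambda$ and $A_\Lambda u'v_\Lambda$ have polynomial coordinates. By (V1), $u$ and $u'$ are thus defined over $\FF_2(\pi)$.

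Let $z$ run over the monic irreducible polynomials in $\FF_2[\pi]$. Let $K_z$ be the completion of $\FF_2(\pi)$ at $z$, and let $\hU_{0,z}\subset\hU(K_z)$ be the subgroup of integral elements. Define $\theta_z\in Q^\vee_+$ by $\pair{\Lambda}{\theta_z}=\val_z(A_\Lambda)$. Then $\sum_z(\deg z)\theta_z=\theta$, and the $\theta_z$ determine $\kappa$.

The cosets $\hU_{0,z}u$, for all $z$, determine $u$. Indeed, if $u_1$ and $u_2$ have the same cosets, then the nonconstant terms of $u_1u_2^{-1}$ have polynomial coefficients that vanish at infinity. The same holds for $u'$.

By Proposition \ref{prop:local}(1), $u$ has a type $\theta'_z$ at $z$. Let $w$ be as in that proposition, and consider the Pl\"ucker family $f_\Lambda=D_\Lambda\kappa\,u^\tp v_{w\Lambda}$. By contravariance, the highest weight coordinate of $u^\tp v_{w\Lambda}$ is the $w$-coordinate of $uv_\Lambda$. So the highest weight coordinate $c_\Lambda$ of $f_\Lambda$ has valuation $\pair{\Lambda}{\theta_z-\theta'_z}$. Lemma \ref{lem:chart} gives $f_\Lambda=c_\Lambda\,y_zv_\Lambda$, where $y_z\in\hU(K_z)$ depends only on $\kappa$ and $u$.

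By \eqref{eq:poly}, $u'f_\Lambda$ is integral. Hence $u'y_z$ has a type $\theta''_z$, and
\[
 \theta_z-\theta'_z-\theta''_z\in Q^\vee_+.
\]
A triple is therefore determined by the following choices, made in order: the elements $\theta_z,\theta'_z,\theta''_z$; the cosets $\hU_{0,z}u$, of types $\theta'_z$; and the cosets $\hU_{0,z}u'y_z$, of types $\theta''_z$.

Introduce variables $x_i$, write $x^\theta=\prod x_i^{n_i}$, and put $X=\sum x_i$. Then $\sum_\theta M(\theta)x^\theta=(1-X)^{-1}$. Let $z$ have degree $d$. By Proposition \ref{prop:local}(2), the series counting cosets of type $\theta'$ with weight $x^{d\theta'}$ is bounded coefficientwise by $(1-2^{d+1}\sum x_i^d)^{-1}$, and hence by $(1-(4X)^d)^{-1}$. The series for the remainder $\theta_z-\theta'_z-\theta''_z$ is $\prod_i(1-x_i^d)^{-1}$, which is bounded by $(1-X^d)^{-1}$.

Unique factorization in $\FF_2[\pi]$ gives $\prod_z(1-t^{\deg z})^{-1}=(1-2t)^{-1}$. So $|\cF|$ is at most the coefficient of $x^\theta$ in
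\[
 \prod_z\frac1{(1-(4X)^{\deg z})^2\,(1-X^{\deg z})}=\frac1{(1-8X)^2(1-2X)}.
\]
This coefficient is
\[
 M(\theta)\sum_{j=0}^h(h-j+1)\,8^{h-j}2^j\le2(h+1)\,8^hM(\theta).\qedhere
\]
\end{proof}

\section{Examples}

\subsection{The multinomial coefficient is necessary}\label{sec:multinomial}

Fix $\theta=\sum n_i\alpha_i^\vee$ of height $h$. Take the Cartan matrix whose off-diagonal entries all equal $-(h+2)$, and take $\lambda$ with $\pair{\alpha_i}{\lambda}>2h$ for all $i$. Then $\nu=\lambda-\theta$ is dominant. We show that
\[
 |\cH^{\lambda,\nu}_{I_\infty}|\ge M(\theta).
\]

There are $M(\theta)$ words in which each letter $i$ occurs $n_i$ times. Write such a word as $i_1^{c_1}\cdots i_k^{c_k}$, with $c_j\ge1$ and $i_j\ne i_{j+1}$. Put $\zeta_0=\mu_0=\lambda$ and
\[
 L_j=\pair{\alpha_{i_j}}{\zeta_{j-1}},\qquad\zeta_j=s_{i_j}\zeta_{j-1},\qquad\mu_j=\mu_{j-1}-c_j\alpha_{i_j}^\vee,\qquad t_j=1-c_j/L_j.
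\]
We have $\pair{\alpha_{i_j}}{\zeta_j}=-L_j$. By induction, $\pair{\alpha_i}{\zeta_j}\ge(h+1)L_j>0$ for $i\ne i_j$. So $L_{j+1}>hL_j$, and $0<t_1<\dots<t_k<1$.

With $t_0=0$ and $t_{k+1}=1$, define $\tau(t)=\mu_j-(1-t)\zeta_j$ on $[t_j,t_{j+1}]$. This is a continuous path from $0$ to $\nu$. Its $j$th fold uses the root $\alpha_{i_j}+(\pair{\alpha_{i_j}}{\mu_{j-1}}-c_j)\pi\in\Phi^+$. The path determines the word, which proves the inequality. These paths are also $U^-$-Hecke paths.

\subsection{An $\widehat{SL_2}$ example}\label{sec:sl2hat}

Let $\alpha$ be a simple root of $\widehat{SL_2}$, let $\delta$ be the null root, and let $c$ be the central coroot. Put $\beta_k=\alpha+k\delta$, so that $\beta_k^\vee=\alpha^\vee+kc$. Fix a dominant $\lambda$ with $\pair{\alpha}{\lambda}\ge2$, and set
\[
 L_k=\pair{\beta_k}{\lambda},\qquad b_k=\beta_k+(L_k-1)\pi.
\]
For $k\ge1$, let $\tau_k$ start with velocity $\lambda$. At time $1-1/L_k$ it reaches the wall of $b_k$, and we reflect it there. Afterwards $\beta_{k-1}$ has slope $-L_{k+1}$ along the path. At time $1-1/L_{k+1}$ it reaches the wall of $b_{k-1}$, and we reflect it again. The endpoint is
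\[
 \lambda-\beta_k^\vee+\beta_{k-1}^\vee=\lambda-c.
\]
So $\tau_k\in\cH^{\lambda,\lambda-c}_\Psi$ whenever $\Psi$ contains $b_k$ and $-b_{k-1}$.

Now let $\Psi=\{(-1)^kb_k\mid k\ge0\}$. Then $\Psi\cap-\Psi=\varnothing$, but $\cH^{\lambda,\lambda-c}_\Psi$ is infinite. This set $\Psi$ is not pointed, since $b_0-2b_1+b_2=0$. On the other hand, each set $\{b_k,-b_{k-1}\}$ is pointed. So the union of the sets $\cH^{\lambda,\nu}_\Psi$ over all pointed $\Psi$ can be infinite, even though their sizes are uniformly bounded.

\subsection{The Fibonacci bound fails for general pointed sets}

Take $|I|=h$ and the Cartan matrix whose off-diagonal entries all equal $-1$. Then $\alpha_i+\alpha_j$ is a real root for $i\neq j$. Choose $s_i\in(0,1)$ such that the numbers $(s_i+s_j)/2$, for $i\le j$, are distinct. For large $L$, take $\lambda$ with $\pair{\alpha_i}{\lambda}=L$ for all $i$. Take a point $p$, lying on no wall, with $|\pair{\alpha_i}{p}-Ls_i|<1$. The set $\Psi=\{a\in\Phi\mid a(p)<0\}$ is pointed.

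Partition $I$ into singletons and pairs. For each block, let $\gamma$ be the sum of its simple roots. Let a path run with velocity $\lambda$. For each block, reflect it in the first $\gamma$-wall above $p$, and then in the first $\gamma$-wall below $p$. This pair of folds restores the velocity and translates the rest of the path by $-\gamma^\vee$. It takes place within $O(1/L)$ of the time $s_i$ or $(s_i+s_j)/2$, so for large $L$ the pairs of folds do not overlap.

We obtain at least $\lfloor h/2\rfloor!$ walks of shape $\pi^\lambda$ and endpoint $\pi^{\lambda-\sum\alpha_i^\vee}$, in the sense of Definition \ref{def:walk} with the condition $g_{j-1}a_j\in\Psi$. The difference of lengths is $2h$. Hence no bound exponential in $\ell(x)-\ell(y)$ holds uniformly over all types and all pointed sets.

\begin{thebibliography}{BFG}

\bibitem[BGR]{BGR} N. Bardy-Panse, S. Gaussent, and G. Rousseau, \emph{Iwahori-Hecke algebras for Kac-Moody groups over local fields}, Pacific J. Math. \textbf{285} (2016).

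\bibitem[BHR]{BHR} N. Bardy-Panse, A. H\'ebert, and G. Rousseau, \emph{Twin masures associated with Kac-Moody groups over Laurent polynomials}, arXiv:2210.07603.

\bibitem[BV]{BV} A. Bouthier and E. Vasserot, \emph{On the geometric Satake equivalence for Kac-Moody groups}, arXiv:2510.11466.

\bibitem[BFG]{BFG} A. Braverman, M. Finkelberg, and D. Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, The unity of mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, and H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem[Bre]{Bre} F. Brenti, \emph{Kazhdan-Lusztig and $R$-polynomials from a combinatorial point of view}, Discrete Math. \textbf{193} (1998).

\bibitem[Deo]{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985).

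\bibitem[Dye]{Dye} M. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. \textbf{89} (1993).

\bibitem[GR]{GR} S. Gaussent and G. Rousseau, \emph{Kac-Moody groups, hovels and Littelmann paths}, Ann. Inst. Fourier \textbf{58} (2008).

\bibitem[H\'eb]{Heb} A. H\'ebert, \emph{Gindikin-Karpelevich finiteness for Kac-Moody groups over local fields}, Int. Math. Res. Not. (2017), arXiv:1512.07556.

\bibitem[HP]{HP} A. H\'ebert and P. Philippe, \emph{On affine Kazhdan-Lusztig $R$-polynomials for Kac-Moody groups}, Transform. Groups (2026), arXiv:2410.04872.

\bibitem[Kat]{Kat} S. Kato, \emph{Frobenius splitting of thick flag manifolds of Kac-Moody algebras}, Int. Math. Res. Not. (2020), arXiv:1707.03773.

\bibitem[Kob]{Kob} M. Kobayashi, \emph{Weighted counting of Bruhat paths by shifted $R$-polynomials}, arXiv:1907.11802.

\bibitem[LP]{LP} C. Lenart and A. Postnikov, \emph{A combinatorial model for crystals of Kac-Moody algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008).

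\bibitem[Mar]{Mar} T. Marquis, \emph{An introduction to Kac-Moody groups over fields}, European Mathematical Society, 2018.

\bibitem[Mat]{Mat} O. Mathieu, \emph{Construction d'un groupe de Kac-Moody et applications}, Compositio Math. \textbf{69} (1989).

\bibitem[MST]{MST} E. Mili\'cevi\'c, P. Schwer, and A. Thomas, \emph{Chimney retractions in affine buildings encode orbits in affine flag varieties}, arXiv:2207.12923.

\bibitem[Mut]{Mut} D. Muthiah, \emph{Double-affine Kazhdan-Lusztig polynomials via masures}, arXiv:1910.13694.

\bibitem[MO]{MO} D. Muthiah and D. Orr, \emph{On the double-affine Bruhat order: the $\varepsilon=1$ conjecture and classification of covers in ADE type}, Algebr. Comb. \textbf{2} (2019).

\bibitem[Rou]{Rou} G. Rousseau, \emph{Groupes de Kac-Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France \textbf{144} (2016).

\bibitem[Wel]{Wel} A. Welch, \emph{Classification of cocovers in the double affine Bruhat order}, Electron. J. Combin. \textbf{29} (2022).

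\end{thebibliography}
\end{document}
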